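\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Area}{\operatorname{Area}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Extremal domains for analytic content]{Extremal domains for analytic content exist in every connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khavinson conjectured that a domain whose analytic content equals twice its area divided by its perimeter is a disk or an annulus. This is the main theorem of a paper by Abanov, B\'en\'eteau, Khavinson and Teodorescu. We show that it is false. Doubly-connected counterexamples are implicit in work of Kamburov and Sciaraffia on Serrin's problem, and we give a short construction of such domains. We also construct counterexamples of every connectivity $n\ge3$, which appear to be new. Both constructions use only power series and the implicit function theorem. We include short proofs of the parts of the statement that remain true.
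\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the case of equality in the lower bound for analytic content. Throughout, $\Omega$ is a bounded plane domain whose boundary $\Gamma$ consists of $n$ disjoint real analytic Jordan curves. We write $P(\Gamma)$ for the length of $\Gamma$ and $\nu$ for the exterior unit normal, regarded as a complex number. Let $R(\overline\Omega)$ be the uniform closure on $\overline\Omega$ of the rational functions having no poles there.

\begin{definition}
The analytic content of $\Omega$ is
$$\lambda=\lambda(\Omega):=\inf_{\phi\in R(\overline\Omega)}\ \max_{z\in\overline\Omega}|\bar z-\phi(z)|.$$
\end{definition}

Alexander \cite{Al} and Khavinson \cite{Kh84} bounded $\lambda$ from above, and Khavinson bounded it from below:
\begin{equation}\label{geo}
\frac{2\Area(\Omega)}{P(\Gamma)}\le\lambda(\Omega)\le\sqrt{\frac{\Area(\Omega)}{\pi}}.
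\end{equation}
Together these bounds contain the isoperimetric inequality; see \cite{GaKh}. We call $\Omega$ \emph{extremal} if the first inequality is an equality. By an annulus we mean the region between two concentric circles. The following statement was conjectured by Khavinson \cite{Kh84,K87} and is the main theorem of \cite{ABKT}.

\begin{conjecture}\label{conj}
The domain $\Omega$ is extremal if and only if it is a disk or an annulus.
\end{conjecture}

No proof of this statement can be given, because its ``only if'' half fails for every $n\ge2$.

\begin{thm}\label{main}
For every $n\ge2$ there is an extremal domain, bounded by $n$ real analytic Jordan curves, which is not an annulus.
\end{thm}

The case $n=2$ can be deduced from a theorem of Kamburov and Sciaraffia \cite{KS}, as we explain in Section \ref{phys}, although we have not seen its conflict with \cite{ABKT} pointed out. We know of no earlier examples with $n\ge3$. Our proofs use neither of these papers.

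The true part of the conjecture is already in \cite{K87}.

\begin{thm}[\cite{K87}]\label{true}
Disks and annuli are extremal. Conversely, an extremal domain is a disk or an annulus if it is simply-connected, or if its boundary contains a circular arc.
\end{thm}

Both theorems rest on the following form of extremality.

\begin{thm}[\cite{K87}]\label{crit}
The domain $\Omega$ is extremal if and only if there are a constant $c>0$ and a function $\varphi$, analytic near $\overline\Omega$, such that
\begin{equation}\label{fb}
\bar z-\varphi(z)=c\,\bar\nu\qquad\text{on }\Gamma.
\end{equation}
In that case $c=\lambda$.
\end{thm}

Section \ref{phys} describes two physical problems and the earlier work on them. In Section \ref{red} we prove Theorems \ref{crit} and \ref{true} and transfer \eqref{fb} to a domain bounded by circles. Theorem \ref{main} is proved for $n\ge3$ in Section \ref{many} and for $n=2$ in Section \ref{two}. These two sections are independent, and either one refutes Conjecture \ref{conj}. The last section locates the gaps in \cite{ABKT} and lists some questions.

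\section{Two physical problems}\label{phys}

This section gives background and motivation. The proofs do not depend on it.

\subsection{Serrin's Problem}

Viscous flow along a pipe with constant stress on the walls leads to the problem
\begin{equation}\label{serrin}
\Delta u=1\ \text{ in }\Omega,\qquad u\ \text{ locally constant on }\Gamma,\qquad \frac{\p u}{\p\nu}=\frac c2\ \text{ on }\Gamma.
\end{equation}
If $u$ is a solution, then $\varphi=\bar z-4\,\p u/\p z$ is analytic and satisfies \eqref{fb}, so $\Omega$ is extremal. The converse also holds \cite{K87,GuKh}.

Serrin \cite{Se} showed that $\Omega$ is a disk when $u$ has a single boundary value. Kamburov and Sciaraffia \cite[Theorem 1.1]{KS} found non-radial ring domains with analytic boundary on which \eqref{serrin} is solvable, with the same Neumann constant on both components. In the plane, their domains are therefore counterexamples to Conjecture \ref{conj}. Their proof works in all dimensions, and combines Schauder theory with a study of two eigenvalue branches of the linearized problem. Rings with different Neumann constants were found in \cite{ABM}. Cerezo, Fern\'andez and Mira \cite{CFM} placed both kinds of planar examples in global families given by elliptic functions. In Section \ref{two} a symmetry reduces the problem to one scalar equation, whose bifurcation point is explicit.

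\subsection{Hollow vortices}

If \eqref{fb} holds, then $i(z-\bar\varphi)$ is an incompressible flow of constant vorticity, tangent to $\Gamma$ and of constant speed there. A small hole in $\Omega$ is thus a hollow vortex, and should sit where the rest of the flow vanishes.

Take the unit disk, with $c=1$, and remove $m\ge2$ disks of very small radius $r$ centered at $a\omega^j$, where $\omega=e^{2\pi i/m}$ and $a>0$ is small. One expects $\varphi(z)\approx\sum_j r/(z-a\omega^j)$, and the holes are balanced when
$$a=\sum_{j=1}^{m-1}\frac r{a-a\omega^j}=\frac{m-1}{2}\cdot\frac ra .$$
This is the equation of the classical rotating polygon of point vortices. In Section \ref{many} we turn it into an exact solution, with $\delta=r/a$ as the small parameter.

The method of opening point vortices into holes, by conformal maps of circular domains and the implicit function theorem, is that of Chen, Walsh and Wheeler \cite{CWW}, who treat unbounded irrotational flows. Rotating vortex patches with several holes, which solve a different free boundary problem, are constructed in \cite{BCGHM,XZ}. In \cite{BCGHM}, too, the holes form a shrinking polygon.

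\section{Reduction to a circular domain}\label{red}

Orient $\Gamma$ positively and let $s$ be arc-length, so that $dz=i\nu\,ds$.

\begin{proof}[Proof of Theorem \ref{crit}]
For every bounded analytic $\varphi$ in $\Omega$, the theorems of Green and Cauchy give
\begin{equation}\label{green}
2\Area(\Omega)=\frac1i\int_\Gamma(\bar z-\varphi)\,dz=\int_\Gamma(\bar z-\varphi)\,\nu\,ds,
\end{equation}
where $\varphi$ on $\Gamma$ denotes the nontangential limit. This proves the lower bound in \eqref{geo}.

Suppose that \eqref{fb} holds. Then \eqref{green} gives $c=2\Area(\Omega)/P(\Gamma)\le\lambda$. On the other hand, $\varphi\in R(\overline\Omega)$ by Runge's theorem, and $|\bar z-\varphi|\le c$ in $\Omega$ because $\bar z-\varphi$ is harmonic. Hence $\lambda=c$, and $\Omega$ is extremal.

Conversely, let $\Omega$ be extremal. Montel's theorem, applied to a minimizing sequence, gives an analytic $\varphi$ with $|\bar z-\varphi|\le\lambda$ in $\Omega$. The left side of \eqref{green} equals $\lambda P(\Gamma)$, so $(\bar z-\varphi)\nu=\lambda$ almost everywhere on $\Gamma$. The real analytic function $\bar z-\lambda\bar\nu$ extends analytically to a neighborhood of $\Gamma$. By the boundary uniqueness theorem for bounded analytic functions, this extension continues $\varphi$ across $\Gamma$.
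\end{proof}

\begin{proof}[Proof of Theorem \ref{true}]
The disk $|z|<R$ satisfies \eqref{fb} with $\varphi=0$ and $c=R$. The annulus $r<|z|<R$ satisfies it with $\varphi=Rr/z$ and $c=R-r$.

Now let $\Omega$ be extremal, and let $\kappa$ be the curvature of $\Gamma$, defined by $d\nu/ds=i\kappa\nu$. Differentiating \eqref{fb} along $\Gamma$ gives
\begin{equation}\label{quad}
\varphi'(z)\Big(\frac{dz}{ds}\Big)^2=1-\lambda\kappa .
\end{equation}
If $\Omega$ is simply-connected, let $g$ map the unit disk conformally onto it. The function $w^2g'(w)^2\varphi'(g(w))$ is analytic on the closed disk, real on the circle by \eqref{quad}, and zero at the origin. It therefore vanishes identically. So $\varphi$ is constant, and $\Gamma$ is a circle by \eqref{fb}.

If $\Gamma$ contains a circular arc, translate its center to the origin. By \eqref{fb}, $z\varphi(z)$ equals a real constant $C$ on the arc, hence on $\overline\Omega$. Then $(|z|^2-C)^2=\lambda^2|z|^2$ on $\Gamma$. Thus $|z|$ takes at most two values there, and $\Omega$ is a disk or an annulus.
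\end{proof}

A \emph{circular domain} is an open disk from which finitely many disjoint closed disks, contained in it, have been removed.

\begin{lemma}\label{pull}
Let $D$ be a circular domain with exterior normal $\nu_D$, and let $g$ and $\psi$ be analytic near $\overline D$. Suppose that $|g'/b-1|\le1/2$ on $\overline D$ for some constant $b>0$, and that
\begin{equation}\label{pb}
\bar g-\psi=\overline{\nu_D}\ \frac{\overline{g'}}{|g'|}\qquad\text{on }\p D .
\end{equation}
Then $g$ maps $D$ conformally onto an extremal domain with real analytic boundary.
\end{lemma}

\begin{proof}
Join distinct points $w_1,w_2\in\overline D$ by a segment, and replace each chord of a removed disk by the shorter arc. The resulting path lies in $\overline D$ and has length at most $\frac\pi2|w_1-w_2|$. Integrating $g'/b-1$ along it, we get
$$\Big|\frac{g(w_1)-g(w_2)}b-(w_1-w_2)\Big|\le\frac\pi4\,|w_1-w_2| .$$
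So $g$ is injective on $\overline D$. Since $g'\ne0$ there, it is injective on a neighborhood of $\overline D$. The exterior normal of $g(D)$ is $\nu_Dg'/|g'|$, so \eqref{pb} is \eqref{fb} with $c=1$ and $\varphi=\psi\circ g^{-1}$.
\end{proof}

We solve \eqref{pb} in the Banach algebra $W$ of functions on the circle $|\zeta|=1$ given by
$$f=\sum_{k=-\infty}^{\infty}f_k\zeta^k,\qquad \|f\|:=\sum_k2^{|k|}|f_k|<\infty .$$
Complex conjugation is an isometry of $W$. Let $W_+$ be the subalgebra of power series; its elements are analytic in $|\zeta|<2$. The substitution $(f,u)\mapsto f(u)=\sum f_ku^k$ is a holomorphic map from $W_+\times\{u\in W:\|u\|<2\}$ to $W$, since its $k$-th term is a polynomial of norm at most $\|f\|(\|u\|/2)^k$. By the binomial series, the map $N(f):=\bar f(f\bar f)^{-1/2}=\bar f/|f|$ is smooth near $1\in W$, and
\begin{equation}\label{N}
N(1+f)=1+\tfrac12(\bar f-f)+O(\|f\|^2).
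\end{equation}

\section{Solution for connectivity at least three}\label{many}

Fix $m=n-1\ge2$ and put $\omega=e^{2\pi i/m}$. For small $a,\delta>0$, let $D$ be the unit disk with the $m$ closed disks $|w-a\omega^j|\le a\delta$ removed. The functions
$$u_j(w)=\frac{a\delta}{\omega^{-j}w-a},\qquad j=0,\dots,m-1,$$
satisfy $|u_j|\le1$ on $\overline D$. Our unknowns are $a$ and four series in $W_+$ with real coefficients,
\begin{align*}
\alpha(w)&=\sum_{k\ge0}\alpha_kw^{mk},&\beta(w)&=\sum_{k\ge1}\beta_kw^{mk-1},\\
\gamma(u)&=\sum_{k\ge2}\gamma_ku^k,&\eta(u)&=\sum_{k\ge1}\eta_ku^k .
\end{align*}
The tuples $x=(a,\alpha,\beta,\gamma,\eta)$ with $a\in\RR$ form a real Banach space $X$. Set
\begin{align}
g&=w+\sum_{k\ge0}\frac{\alpha_k}{mk+1}\,w^{mk+1}-a\delta\sum_{j}\omega^j\sum_{k\ge2}\frac{\gamma_k}{k-1}\,u_j^{k-1},\label{g}\\
\psi&=\beta(w)+\sum_j\omega^{-j}\big(u_j+\eta(u_j)\big).\label{psi}
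\end{align}
These functions are analytic near $\overline D$. Since $u_j'=-\omega^{-j}u_j^2/(a\delta)$, we have
\begin{equation}\label{gp}
g'=1+\alpha(w)+\sum_j\gamma(u_j).
\end{equation}

Replacing $w$ by $\omega w$ permutes the $u_j$ cyclically, and so multiplies both sides of \eqref{pb} by $\omega^{-1}$. It is therefore enough to satisfy \eqref{pb} on the outer circle and on the circle around $a$. On the outer circle $\nu_D=\zeta$, where
\begin{equation}\label{out}
w=\zeta,\qquad u_j=\frac{a\delta}{\omega^{-j}\zeta-a}.
\end{equation}
On the circle around $a$ we have $\nu_D=-\zeta$, where
\begin{equation}\label{in}
w=a+a\delta\zeta,\qquad u_0=\frac1\zeta,\qquad u_j=\frac{\delta}{\omega^{-j}(1+\delta\zeta)-1}\quad(j\ne0).
\end{equation}
So \eqref{pb} becomes $F_0=F_1=0$, where
\begin{align*}
F_0(\delta,x)&:=\zeta(\bar g-\psi)-N(g')&&\text{with the substitutions \eqref{out}},\\
F_1(\delta,x)&:=\bar g-\psi+\zeta^{-1}N(g')&&\text{with the substitutions \eqref{in}}.
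\end{align*}

The point of this parametrization is that \eqref{out} and \eqref{in} are regular at $a=\delta=0$. Each of $w,u_0,\dots,u_{m-1}$ is either $\zeta^{\pm1}$ or a smooth $W$-valued function of $(\delta,a)$ that vanishes at $(0,0)$. Hence, if we read $g'$ as the right side of \eqref{gp}, then $F=(F_0,F_1)$ is defined and smooth on a full neighborhood of the origin in $\RR\times X$. By the rotational symmetry, $F_0$ contains only powers of $\zeta^m$. Since $u_j(\bar\zeta)=\overline{u_{-j}(\zeta)}$, with indices taken modulo $m$, both $F_0$ and $F_1$ have real coefficients. Let $Y\subset W\times W$ be the real Banach space of pairs with these two properties.

\begin{lemma}\label{iso}
We have $F(0,0)=0$, and $L=D_xF(0,0)$ is an isomorphism of $X$ onto $Y$.
\end{lemma}

\begin{proof}
When $\delta=0$, all the $u_j$ vanish except $u_0=1/\zeta$ in \eqref{in}. Thus
\begin{align*}
F_0(0,x)&=1+\sum_{k\ge0}\frac{\alpha_k}{mk+1}\,\zeta^{-mk}-\zeta\beta(\zeta)-N\big(1+\alpha(\zeta)\big),\\
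F_1(0,x)&=a+\int_0^a\alpha(w)\,dw-\beta(a)-\frac1\zeta-\eta(1/\zeta)+\frac1\zeta\,N\big(1+\alpha(a)+\gamma(1/\zeta)\big).
\end{align*}
Both vanish at $x=0$. The terms $\int_0^a\alpha$ and $\beta(a)$ are $O(\|x\|^2)$, the latter because $m\ge2$. The number $\alpha(a)$ is real, so it drops out of the linear term of \eqref{N}. Hence $L=(L_0,L_1)$, where
\begin{align*}
L_0x&=\alpha_0+\sum_{k\ge1}\Big(\frac1{mk+1}-\frac12\Big)\alpha_k\zeta^{-mk}+\sum_{k\ge1}\Big(\frac{\alpha_k}2-\beta_k\Big)\zeta^{mk},\\
L_1x&=a+\frac12\sum_{k\ge2}\gamma_k\zeta^{k-1}-\frac12\sum_{k\ge2}\gamma_k\zeta^{-k-1}-\sum_{k\ge1}\eta_k\zeta^{-k}.
\end{align*}
This system is triangular. As $m\ge2$, the factors $\frac1{mk+1}-\frac12$ lie in $[-\frac12,-\frac16]$. So the nonpositive powers in $L_0x$ determine $\alpha$, and the positive powers then determine $\beta$. In $L_1x$, the constant term is $a$, the positive powers determine $\gamma$, and the negative powers then determine $\eta$. Each step accepts arbitrary data from $Y$ and is bounded in norm.
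\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\ge3$]
By the implicit function theorem, there is a smooth curve $x(\delta)$ with $x(0)=0$ and $F(\delta,x(\delta))=0$. We must check that $a(\delta)>0$ for small $\delta>0$. Putting $x=0$ in the definition of $F$, we find
$$F_0(\delta,0)=0,\qquad F_1(\delta,0)=-\sum_{j=1}^{m-1}\frac{\delta}{1+\delta\zeta-\omega^j}=-\frac{m-1}2\,\delta+O(\delta^2).$$
Therefore $Lx'(0)=(0,\frac{m-1}2)$. Since $a$ is the constant term of $L_1x$,
$$a(\delta)=\frac{m-1}2\,\delta+O(\delta^2).$$
So for small $\delta>0$ the set $D$ is a circular domain with $m$ holes, and \eqref{pb} holds on all of $\p D$. By \eqref{gp},
$$|g'-1|\le\|\alpha\|+m\|\gamma\|\le\tfrac12\qquad\text{on }\overline D$$
once $\delta$ is small enough. Lemma \ref{pull} shows that $g(D)$ is an extremal domain with $m+1=n$ analytic boundary curves.
\end{proof}

\section{Solution for the doubly-connected case}\label{two}

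Let $D=\{e^{-t}<|w|<e^t\}$, where $t>0$. We seek $g$ and $\psi$ with $w^2g'\psi'$ constant. This form is suggested by \eqref{quad}, as in \cite[Lemma 4.1]{ABKT}, and similar conformal coordinates are used in \cite{CFM}.

Write $\zeta=e^{i\theta}$, and let $\langle\cdot\rangle$ denote the mean in $\theta$. Let $E_0\subset W$ be the space of real series $y=\sum_{k\ge1}y_k\cos2k\theta$ with $\sum4^k|y_k|<\infty$, and let $E_1$ be the space of those with $\sum k4^k|y_k|<\infty$. Define $\Lambda_t:E_1\to E_0$ by
$$\Lambda_ty=\sum_{k\ge1}2k\,\tau_k(t)\,y_k\cos2k\theta,\qquad
\tau_k(t)=\begin{cases}\tanh2kt,&k\text{ odd},\\ \coth2kt,&k\text{ even}.\end{cases}$$
This operator depends smoothly on $t>0$, since each derivative of $\tau_k$ is bounded uniformly in $k$ on compact sets of $t$.

\begin{lemma}\label{bif}
Let $\tanh t_0=1/\sqrt3$. Arbitrarily close to $(t_0,0)$ in $\RR\times E_1$ there are pairs $(t,y)$ with $y\ne0$ such that, for some constant $b>0$,
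\begin{equation}\label{sinh}
1+\Lambda_ty=2b\sinh(t+y).
\end{equation}
\end{lemma}

\begin{proof}
We follow the argument of Crandall and Rabinowitz \cite{CR}. The map
$$G(t,y)=1+\Lambda_ty-\frac{\sinh(t+y)}{\langle\sinh(t+y)\rangle}$$
is smooth near $(t_0,0)$, takes values in $E_0$, and satisfies $G(t,0)=0$. Its derivative $D_yG(t,0)=\Lambda_t-\coth t$ multiplies $\cos2k\theta$ by $\mu_k(t)=2k\tau_k(t)-\coth t$. Since $\coth t_0=\sqrt3$ and $\tanh2t_0=\sqrt3/2$, we have
\begin{equation}\label{mu}
\mu_1(t_0)=0,\qquad\mu_1'(t_0)>0,\qquad(k-1)\sqrt3\le\mu_k(t_0)\le3k\quad(k\ge2).
\end{equation}

For $v\in E_1$ with $v_1=0$, put $H(\varepsilon,t,v)=\varepsilon^{-1}G\big(t,\varepsilon(\cos2\theta+v)\big)$. This extends smoothly to $\varepsilon=0$, with
$$H(0,t,v)=\mu_1(t)\cos2\theta+\sum_{k\ge2}\mu_k(t)v_k\cos2k\theta .$$
By \eqref{mu}, $H(0,t_0,0)=0$, and the derivative of $H$ in $(t,v)$ at that point is an isomorphism onto $E_0$. The implicit function theorem gives zeros $(\varepsilon,t(\varepsilon),v(\varepsilon))$ of $H$ that tend to $(0,t_0,0)$. For small $\varepsilon\ne0$, take $y=\varepsilon(\cos2\theta+v(\varepsilon))$ and $2b=1/\langle\sinh(t+y)\rangle$.
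\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=2$]
With $t,y,b$ as in Lemma \ref{bif}, set
$$h(w)=\sum_{k\ge1}y_k\,\frac{w^{2k}-(-1)^kw^{-2k}}{e^{2kt}-(-1)^ke^{-2kt}} .$$
This function is analytic near $\overline D$, is even, and satisfies $h(i/w)=-h(w)$. On the outer circle $w=e^{t+i\theta}$ we have $\Re h=y$ and $\p_\theta\Im h=\Lambda_ty$. The map $w\mapsto i/w$ exchanges the two circles and reverses the direction of $\theta$. So \eqref{sinh} gives, for both signs $\sigma=\pm1$,
\begin{equation}\label{both}
\sigma(1+\p_\theta\Im h)=2b\sinh(\sigma t+\Re h)\qquad\text{on }w=e^{\sigma t+i\theta}.
\end{equation}

Even Laurent series have odd single-valued primitives, so there are odd functions $g,\psi$, analytic near $\overline D$, with
$$g'=be^h,\qquad\psi'=-bw^{-2}e^{-h}.$$
On the circle $w=e^{\sigma t+i\theta}$, put $\xi=e^{i(\theta+\Im h)}$. Then $\nu_Dg'/|g'|=\sigma\xi$, and
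$$\p_\theta g=ib\,e^{\sigma t+\Re h}\xi,\qquad\p_\theta\bar\psi=ib\,e^{-\sigma t-\Re h}\xi,\qquad\p_\theta\xi=i(1+\p_\theta\Im h)\,\xi .$$
By \eqref{both}, $g-\bar\psi-\sigma\xi$ is constant on this circle. It changes sign under $w\mapsto-w$, so it is zero. This is the complex conjugate of \eqref{pb}.

If $(t,y)$ is close enough to $(t_0,0)$, then $|e^h-1|\le1/2$ on $\overline D$, and $g(D)$ is extremal by Lemma \ref{pull}. Its outer boundary has curvature
$$\frac{1+\p_\theta\Im h}{|wg'|}=\frac{2b\sinh(t+y)}{be^{t+y}}=1-e^{-2(t+y)},$$
which is not constant. Hence $g(D)$ is not an annulus.
\end{proof}

\section{Concluding Remarks}

(I) Theorem \ref{main} shows that both stages of the argument in \cite{ABKT} fail. We use the numbering of the arXiv version.

Theorem 3.4 there deduces $n\le2$ from the absence of zeros of $\varphi'$ on $\Gamma$, by asserting that the Stokes graph of $\varphi'dz^2$ is connected and contains $\Gamma$. But when $\varphi'$ has no zeros on $\Gamma$, identity \eqref{quad} and the argument principle give it exactly $2n-4$ zeros in $\Omega$. Nothing forces the trajectories through these zeros to reach $\Gamma$.

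Lemma 4.2 there claims that a map $\mu$ between the two boundary curves, which preserves $\varphi'dz^2$, is a M\"obius transformation. Its proof applies the chain rule for the Schwarzian derivative as though composition with $\mu$ preserved ratios of solutions of $\lambda^2v''+\varphi'v=0$. For a map preserving $\varphi'dz^2$, that property is equivalent to the claim being proved.

(II) Convexity assumptions cannot repair the conjecture. In both constructions $g'$ tends to a positive constant in $W$ on each boundary circle, hence together with all its angular derivatives. After rescaling, each boundary curve therefore tends smoothly to a circle, and so is eventually strictly convex. By Theorem \ref{true}, however, none of these curves contains a circular arc.

(III) We have not classified the extremal domains. For $n=2$ it is natural to ask whether each one is an annulus or belongs to the elliptic families of \cite{CFM}; the analogous statement for unbounded bands is proved in \cite{HM}. For $n\ge3$, one may ask which other rotating configurations of point vortices give rise to extremal domains.

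\begin{thebibliography}{99}

\bibitem{ABKT} Ar. Abanov, C. B\'en\'eteau, D. Khavinson and R. Teodorescu, \emph{A free boundary problem associated with the isoperimetric inequality}, J. Anal. Math. \textbf{139} (2019); arXiv:1601.03885.

\bibitem{ABM} V. Agostiniani, S. Borghini and L. Mazzieri, \emph{On the Serrin problem for ring-shaped domains}, J. Eur. Math. Soc. \textbf{27} (2025), 2705--2749.

\bibitem{Al} H. Alexander, \emph{Projections of polynomial hulls}, J. Funct. Anal. \textbf{13} (1973), 13--19.

\bibitem{BCGHM} V. Baroncini, J. C. Cantero, C. Garc\'ia, Z. Hassainia and J. Mateu, \emph{Uniformly rotating Euler configurations with multiple vorticity holes}, arXiv:2608.03654.

\bibitem{CFM} A. Cerezo, I. Fern\'andez and P. Mira, \emph{On the classification of Serrin planar domains}, arXiv:2601.09649.

\bibitem{CWW} R. M. Chen, S. Walsh and M. H. Wheeler, \emph{Desingularization and global continuation for hollow vortices}, arXiv:2303.03570.

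\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{GaKh} T. W. Gamelin and D. Khavinson, \emph{The isoperimetric inequality and rational approximation}, Amer. Math. Monthly \textbf{96} (1989), 18--30.

\bibitem{GuKh} B. Gustafsson and D. Khavinson, \emph{On approximation by harmonic vector fields}, Houston J. Math. \textbf{20} (1994), 75--92.

\bibitem{HM} L. Hauswirth and P. Mira, \emph{All Serrin bands are unduloidal}, arXiv:2610.20581.

\bibitem{KS} N. Kamburov and L. Sciaraffia, \emph{Nontrivial solutions to Serrin's problem in annular domains}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{38} (2021), 1--22; arXiv:1902.10587.

\bibitem{Kh84} D. Khavinson, \emph{Annihilating measures of the algebra $R(X)$}, J. Funct. Anal. \textbf{58} (1984), 175--193.

\bibitem{K87} D. Khavinson, \emph{Symmetry and uniform approximation by analytic functions}, Proc. Amer. Math. Soc. \textbf{101} (1987), 475--483.

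\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

\bibitem{XZ} Z. Xue and W. Zhan, \emph{Uniformly rotating vortex patches with arbitrarily many genuine holes}, arXiv:2608.19627.

\end{thebibliography}

\end{document}
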